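\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Stretch}{\textsc{Stretch}}
\newcommand{\Minimize}{\textsc{Minimize}}

\title{Lipschitz Isotonic and Unimodal Regression by Insertions Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Phillips, and Sadri showed that least-squares isotonic and unimodal regression under a Lipschitz constraint can be computed in near-linear time on paths and trees. We give a short, self-contained proof of all four of their bounds. We record a piecewise-quadratic function by its jumps in curvature and the gaps between them, so that every update in the dynamic program is an insertion of leaves into a 2--3 tree. The isotonic problem takes $O(n\log n)$ time, as before. The unimodal problem takes $O(n\log n)$ time on paths and $O(n\log^2 n\log\log n)$ time on trees, improving on $O(n\log^2 n)$ and $O(n\log^3 n)$.
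\end{abstract}

\section{Introduction}

Measured data often violate a shape that the underlying quantity is known to have. Elevations along a river network, for example, should decrease downstream, but sampling noise creates pits. Replacing the data by the nearest monotone function removes the pits, at the price of flat stretches separated by steps of arbitrary height. Bounding the change along each edge limits these steps. Agarwal, Phillips, and Sadri~\cite{APS} studied the resulting problems with terrain processing in mind. The problem on paths also arises in learning single-index models~\cite{KKKS,HTY}.

\paragraph{Problem statement.}
We are given a tree $T$ on a set $V$ of $n$ vertices, a function $t:V\to\R$, and a real number $\gamma\ge0$. A function $s:V\to\R$ is \emph{feasible for the root} $r\in V$ if
\[
0\le s(v)-s(u)\le\gamma \qquad\text{for every edge $uv$ with $v$ nearer to $r$ than $u$.}
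\]
Its \emph{energy} is $\sum_{v\in V}(s(v)-t(v))^2$.
\begin{itemize}
\item In \emph{Lipschitz isotonic regression} (LIR), the root is given, and we seek the feasible function of least energy. A directed path is a tree rooted at its last vertex.
\item In \emph{Lipschitz unimodal regression} (LUR), we minimize over the choice of root as well. This is the formulation solved in \cite[Sections 5 and 7]{APS}; it allows plateaus.
\end{itemize}
Arithmetic operations and comparisons on reals take unit time. Logarithms are to base 2.

\paragraph{Related work.}
Without the Lipschitz constraint, isotonic and unimodal regression on a path take linear time~\cite{Ayer,Stout}, and isotonic regression on a tree takes $O(n\log n)$ time~\cite{PX}. With the constraint, Hu, Tian, and Yang~\cite{HTY} gave an $O(n\log^2n)$ algorithm for paths with two-sided bounds on the increments. For trees and for LUR, the only near-linear algorithms we know of are those of~\cite{APS}.

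The algorithms of~\cite{APS} maintain the derivative of an energy function in an \emph{affine composition tree}. Its nodes hold affine maps of the plane, which are composed during searches and inverted during rotations. For LUR they also need an integration structure to recover energies, a search technique of Frederickson and Johnson~\cite{FJ}, and a traversal in which every operation can be undone. We retain three ideas from that paper: the dynamic program, merging small functions into large ones, and keeping a sum of $O(\log n)$ functions unmerged.

Our other ingredients also have precedents. Describing a convex function by the changes at its breakpoints is standard for total variation and isotonic problems~\cite{Johnson,KPR,Rote,YCL}, and is known in programming contests as the slope trick. Tseng and Luo~\cite{TL} studied nested sums and infimal convolutions of piecewise-linear functions. Storing differences in place of keys, and heavy and light edges, appear in~\cite{ST}. We also use subtree summaries~\cite{CLRS}, path copying~\cite{DSST}, and batched insertion in the manner of~\cite{BT,PVW}. Our search rule extends the folklore simultaneous binary search in two sorted arrays. Everything we need beyond the definition of a balanced search tree is proved below.

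\paragraph{Our results.}
We prove the following deterministic worst-case bounds, with no assumptions of general position or bounded degree.
\begin{center}
\begin{tabular}{lll}
 & \cite{APS} & This paper\\ \hline
LIR on paths & $O(n\log n)$ & $O(n\log n)$\\
LIR on rooted trees & $O(n\log n)$ & $O(n\log n)$\\
LUR on paths & $O(n\log^2n)$ & $O(n\log n)$\\
LUR on trees & $O(n\log^3n)$ & $O(n\log^2n\log\log n)$
\end{tabular}
\end{center}

The simplification rests on one operator, the \emph{stretch} of Section~\ref{sec:energy}, which passes an energy function across an edge. In terms of curvature jumps and gaps, a stretch adds two breakpoints and is entirely local. Hence the data structure of Section~\ref{sec:gap} only inserts leaves. It has no affine maps, deferred updates, rotations, or deletions, and it returns energies directly. A stretch is also linear and preserves convexity, so it can be applied to an unmerged sum one summand at a time. One comparison rule finds the minimizer of such a sum. LIR is then a pass up the tree (Section~\ref{sec:lir}), and LUR adds a pass down in which nothing is undone (Section~\ref{sec:lur}).

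\section{Energy Functions}\label{sec:energy}

For a connected set $U\subseteq V$ and a vertex $v\in U$, let $E_U^v(x)$ be the least energy of a function on $U$ that is feasible for the root $v$ and has value $x$ at $v$. For a function $f$, write $\hat f(x)=\min_{x-\gamma\le y\le x}f(y)$. Let $U_1,U_2,\dots$ be the components of $U\setminus\{v\}$, and let $u_i$ be the neighbor of $v$ in $U_i$. Fixing the value at $v$ makes the components independent, so
\begin{equation}\label{eq:rec}
E_U^v(x)=(x-t(v))^2+\sum_i\hat E_{U_i}^{u_i}(x).
\end{equation}

A \emph{spline} is an expression
\[
f(x)=q(x)+\sum_{j=1}^m c_j(x-b_j)_+^2,\qquad b_1\le\dots\le b_m,
\]
where $q$ is a polynomial of degree at most two and $y_+=\max(y,0)$. Its \emph{size} is $|f|=m$. Breakpoints $b_j$ may coincide, and terms that cancel are kept. A spline is continuously differentiable. The breakpoints cut $\R$ into the possibly empty intervals
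\[
I_0=(-\infty,b_1),\quad I_1=[b_1,b_2),\quad\dots,\quad I_m=[b_m,\infty),
\]
with $I_0=\R$ if $m=0$. On $I_i$, $f$ equals its \emph{piece} $P_i(x)=q(x)+\sum_{j\le i}c_j(x-b_j)^2$.

Let $\pi_a(x)$ be the point of $[x-\gamma,x]$ nearest to $a$. The \emph{stretch of $f$ at $a$} cuts the graph of $f$ at $a$ and inserts a tangent segment of width $\gamma$:
\[
S_af(x)=f(\pi_a(x))+f'(a)\,(x-\pi_a(x))=
\begin{cases}
f(x) & x\le a,\\
f(a)+f'(a)(x-a) & a\le x\le a+\gamma,\\
f(x-\gamma)+\gamma f'(a) & x\ge a+\gamma.
\end{cases}
\]

\begin{lemma}\label{lem:stretch}
Let $f$ be a spline and let $a\in\R$.
\begin{enumerate}
\item[(a)] The operator $S_a$ is linear and preserves convexity.
\item[(b)] If $f$ is convex and is minimized at $a$, then $\hat f(x)=f(\pi_a(x))=S_af(x)$.
\item[(c)] If $a\in I_i$ and $\kappa$ is the coefficient of $x^2$ in $P_i$, then
\[
S_af(x)=q(x)+\sum_{j\le i}c_j(x-b_j)_+^2-\kappa(x-a)_+^2+\kappa(x-a-\gamma)_+^2+\sum_{j>i}c_j(x-b_j-\gamma)_+^2.
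\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Linearity is clear from the definition. The derivative of $S_af$ is $f'\circ\pi_a$, and $\pi_a$ is nondecreasing.

(b) On an interval, $f$ is minimized at the point nearest to $a$. Moreover, $f'(a)=0$.

(c) We have $P_i(x)=f(a)+f'(a)(x-a)+\kappa(x-a)^2$. For $x\le a$ the right side of the formula is $f(x)$. For $a\le x\le a+\gamma$ it is $P_i(x)-\kappa(x-a)^2=f(a)+f'(a)(x-a)$. For $x\ge a+\gamma$ it is
\[
f(a)+f'(a)(x-a)+\kappa(x-\gamma-a)^2+\sum_{j>i}c_j(x-\gamma-b_j)_+^2=\gamma f'(a)+f(x-\gamma).\qedhere
\]
\end{proof}

By \eqref{eq:rec}, the lemma, and induction on $|U|$, the function $E_U^v$ is $(x-t(v))^2$ plus a convex spline. In particular it has a unique minimizer. The same induction shows that $E_U^v$ has size $2|U|-2$ and that $\hat E_U^v$ is a convex spline of size $2|U|$.

\section{Gap Trees}\label{sec:gap}

We need three operations on splines:
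\begin{enumerate}
\item $\Add(f,\pm g)$ returns $f\pm g$.
\item $\Stretch(f,a)$ returns $S_af$.
\item $\Minimize(f_1,\dots,f_k)$ takes convex splines whose sum has a unique minimizer, and returns that minimizer and the minimum value.
\end{enumerate}

The \emph{gap tree} of a spline $f$ consists of $q$ and a 2--3 tree with leaves $0,\dots,m$. Thus all leaves have the same depth and every internal node has two or three children. Leaf $j$ stands for the interval $I_j$ and stores the pair $(c_j,d_j)$, where $d_j=b_{j+1}-b_j$ is the \emph{gap}. Here we put $c_0=b_0=0$ and $b_{m+1}=\infty$, so $d_0=b_1$ may be negative. A node $z$ whose leaves are $i,\dots,l$ stores a number and a polynomial:
\[
W_z=d_i+\dots+d_l,\qquad Q_z(y)=\sum_{j=i}^l c_j\,(y-d_i-\dots-d_{j-1})^2.
\]
These depend only on the pairs stored below $z$. If $z$ has children $z_1,z_2$, they are computed in constant time by
\[
W_z=W_{z_1}+W_{z_2},\qquad Q_z(y)=Q_{z_1}(y)+Q_{z_2}(y-W_{z_1}).
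\]
In this computation and in descents, we treat a node with three children as two binary nodes. No node is modified after its creation, so different gap trees can share subtrees.

A \emph{descent} walks down from the root. At a node $z$ whose first leaf is $i$, it carries $b=b_i$ and $P(x)=q(x)+\sum_{j<i}c_j(x-b_j)^2$; initially $b=0$ and $P=q$. A step to the left changes neither. A step to the right replaces them by
\[
\beta=b+W_{z_1}\qquad\text{and}\qquad \tilde P(x)=P(x)+Q_{z_1}(x-b).
\]
We call $\beta$ the \emph{pivot} of $z$. The intervals below $z_1$ lie in $(-\infty,\beta)$, those below $z_2$ lie in $[\beta,\infty)$, and $f'(\beta)=\tilde P'(\beta)$. So in constant time per step, a descent knows the pivot and the derivative there. On reaching leaf $i$ it knows the piece $P_i(x)=P(x)+c_i(x-b)^2$.

\paragraph{\Add{} operation.}
Let $N=|f|$ and $m=|g|$. We add or subtract the polynomial parts, which is all there is to do if $m=0$. Otherwise we list the terms of $\pm g$ in order, in $O(m)$ time, and insert them by the following recursion on the tree of $f$. A call at a node $z$ receives the value $b$ of a descent and returns a sequence of nodes of the same height as $z$.
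\begin{itemize}
\item If no remaining term has its breakpoint below $b+W_z$, return $z$ itself.
\item Otherwise, if $z$ is a leaf, consume the remaining terms with breakpoints below $b+W_z$. If there are $j$ of them, they cut $z$ into $j+1$ new leaves, which are returned.
\item Otherwise, call the children from left to right and concatenate their results. Group the resulting sequence into twos and threes, and return a new parent for each group.
\end{itemize}
The sequence returned by the root is grouped repeatedly until one node remains.

The time is proportional to the number of new nodes. A call that consumes $j$ terms returns at most $j+1$ nodes. Indeed, by induction its children return at most $j+3$ nodes, and $(j+3)/2\le j+1$ for $j\ge1$. Hence each level has at most $2m$ new nodes. Also, the result has at most $(N+m+1)/2^h$ nodes of height $h$. The total is at most
\[
\sum_{h\ge0}\min\bigl(2m,\,(N+m+1)/2^h\bigr)=O\bigl(m\log(2+N/m)\bigr).
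\]

\paragraph{\Stretch{} operation.}
We descend to the leaf $i$ with $a\in I_i$ and read $\kappa$ from $P_i$. By Lemma~\ref{lem:stretch}(c), it suffices to replace this leaf by the three leaves
\[
(c_i,\ a-b_i),\qquad(-\kappa,\ \gamma),\qquad(\kappa,\ b_{i+1}-a).
\]
All later breakpoints thereby move by $\gamma$, although their leaves are untouched. We rebuild the ancestors as in \Add{} with $m=2$.

\paragraph{\Minimize{} operation.}
Let $a$ be the minimizer of $f=f_1+\dots+f_k$. We run one descent in each tree, toward the leaf whose interval contains $a$. When the descent in $f_j$ finishes, it yields a piece that agrees with $f_j$ on some interval $[a,a+\varepsilon)$; this piece is therefore convex. Let $\lambda$ be the sum of the pieces found so far, and let $J$ index the unfinished descents. The function $g=\lambda+\sum_{j\in J}f_j$ is convex and agrees with $f$ on some interval $[a,a+\varepsilon)$. Consequently,
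\[
g'(x)>0\iff x>a.
\]
Let $\beta_j$, for $j\in J$, be the current pivots, with smallest $\beta^-$ and largest $\beta^+$. We compute
\[
\sigma=\lambda'(\beta^+)+\sum_{j\in J}f_j'(\beta_j).
\]
Since all the derivatives are nondecreasing, $g'(\beta^-)\le\sigma\le g'(\beta^+)$. If $\sigma>0$, then $a<\beta^+$, and a descent with pivot $\beta^+$ steps left. If $\sigma\le0$, then $a\ge\beta^-$, and a descent with pivot $\beta^-$ steps right. When all descents have finished, $g=\lambda$ is a quadratic whose vertex is $(a,f(a))$.

If the splines have size $O(n)$, there are $O(k\log n)$ steps. Computing $\beta^-$, $\beta^+$, and $\sigma$ from scratch costs $O(k)$ per step, which is already enough for the bounds of~\cite{APS}. Keeping the pivots in a balanced search tree and maintaining $\lambda$ and $\sum_{j\in J}f_j'(\beta_j)$ as running sums reduces this to $O(\log 2k)$.

We have proved the following.

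\begin{theorem}\label{thm:gap}
Gap trees of size $O(n)$ support the following operations, each of which leaves its arguments intact:
\begin{enumerate}
\item $\Add(f,\pm g)$ in $O\bigl(|g|\log(2+|f|/|g|)\bigr)$ time, or $O(1)$ time if $|g|=0$;
\item $\Stretch(f,a)$ in $O(\log n)$ time;
\item $\Minimize(f_1,\dots,f_k)$ in $O(k\log(2k)\log n)$ time.
\end{enumerate}
\end{theorem}

\section{LIR on Paths and Rooted Trees}\label{sec:lir}

Let $T$ be rooted at $\rho$. Write $p(v)$ for the parent of $v$, $V_v$ for the vertex set of its subtree, $n_v=|V_v|$, and $E_v=E_{V_v}^v$. At each internal vertex, call one child with the largest subtree \emph{heavy} and the other children \emph{light}. A light vertex $u$ has $n_{p(u)}/n_u\ge2$. Along the path from $\rho$ to any vertex $w$, the ratios $n_{p(u)}/n_u$ multiply to at most $n$. So this path has at most $\log n$ light vertices, and summing the logarithms of the ratios over all $w$ gives
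\begin{equation}\label{eq:light}
\sum_{u\text{ light}}n_u\ \le\ \sum_{u\text{ light}}n_u\log\frac{n_{p(u)}}{n_u}\ \le\ n\log n.
\end{equation}

We process the vertices from the leaves up. At $v$, we start with $\hat E_h$ for the heavy child $h$, or with $0$ if $v$ is a leaf. We add $\hat E_u$ for each light child $u$, and then add $(x-t(v))^2$. By \eqref{eq:rec}, the result is $E_v$. We find its minimizer $a_v$ by \Minimize{} and obtain $\hat E_v=\Stretch(E_v,a_v)$, using Lemma~\ref{lem:stretch}(b).

The addition for a light vertex $u$ inserts $2n_u$ terms into a spline of size at most $2n_{p(u)}$, and so costs $O(n_u\log(n_{p(u)}/n_u))$. By \eqref{eq:light}, these costs sum to $O(n\log n)$. The remaining work is $O(\log n)$ per vertex.

The optimal function has $s(\rho)=a_\rho$. Once $s(p(u))$ is known, the optimal value at $u$ minimizes $E_u$ over $[s(p(u))-\gamma,\,s(p(u))]$. Hence $s(u)=\pi_{a_u}(s(p(u)))$, and all values are recovered in $O(n)$ time.

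\begin{theorem}\label{thm:lir}
The LIR problem on a directed path or a rooted tree with $n$ vertices can be solved in $O(n\log n)$ time.
\end{theorem}

\section{LUR on Paths and Trees}\label{sec:lur}

It suffices to compute $\min_xE_V^v(x)$ for every vertex $v$, and then to apply Theorem~\ref{thm:lir} with the best vertex as root. Root $T$ at a leaf $\rho$ and run the algorithm of Section~\ref{sec:lir}, keeping all the splines $E_v$ and $\hat E_v$. Let $O_v$ be the contribution of the vertices outside $V_v$:
\[
O_\rho=0,\qquad O_v=\hat E_{V\setminus V_v}^{p(v)}\quad(v\ne\rho).
\]
For a child $u$ of $v$, let
\[
R_u(x)=E_v(x)-\hat E_u(x)=(x-t(v))^2+\sum_{w\text{ sibling of }u}\hat E_w(x).
\]
The last expression shows that $R_u$ is convex. By \eqref{eq:rec},
\begin{equation}\label{eq:down}
E_V^v=E_v+O_v\qquad\text{and}\qquad E_{V\setminus V_u}^v=R_u+O_v.
\end{equation}

From the root down, we construct a list $L_v$ of convex splines whose sum is $O_v$, starting from $L_\rho=\langle0\rangle$. One call to \Minimize{} on $E_v$ and the members of $L_v$ then gives $\min_xE_V^v(x)$. For a child $u$ of $v$, we obtain $L_u$ from a copy of the list $L_v$ in two steps.
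\begin{enumerate}
\item If $u$ is light, append $R_u=\Add(E_v,-\hat E_u)$ to the list. If $u$ is heavy, add $R_u$ to the first member, by adding $(x-t(v))^2$ and then $\hat E_w$ for each sibling $w$ of $u$.
\item Find the minimizer $a$ of the sum of the list, and stretch every member at $a$.
\end{enumerate}
After step 1 the members are convex, and by \eqref{eq:down} their sum is $E_{V\setminus V_u}^v$. After step 2 they are still convex, and by Lemma~\ref{lem:stretch}(a) and (b) their sum is $S_aE_{V\setminus V_u}^v=O_u$, as required.

Every member has size $O(n)$. It starts as $0$ or as some $R_u$, of size at most $4n$, and gains two terms per edge on the way down. The first member also receives the splines $\hat E_w$ of pairwise disjoint subtrees, which have at most $2n$ terms in all.

A list grows only at light vertices, so each call to \Minimize{} has $k\le2+\log n$ arguments. Each vertex accounts for at most two such calls and at most $k$ stretches, for a total of $O(n\log^2n\log\log n)$ time. A light vertex $u$ supplies the second argument of two additions, one for itself and one for its heavy sibling. Each costs $O(n_u\log n)$, so by \eqref{eq:light} the additions take $O(n\log^2n)$ time.

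If $T$ is a path, there are no light vertices. Then $k\le2$, only polynomials are added, and the work is $O(\log n)$ per vertex.

\begin{theorem}\label{thm:lur}
The LUR problem can be solved in $O(n\log n)$ time on a path with $n$ vertices, and in $O(n\log^2n\log\log n)$ time on a tree with $n$ vertices.
\end{theorem}

\section{Conclusion}

The same proofs and running times cover the extensions listed in~\cite{APS}.
\begin{itemize}
\item A weight $\omega(v)>0$ replaces $(x-t(v))^2$ by $\omega(v)(x-t(v))^2$.
\item An edge may have its own constraint $\delta_e\le s(v)-s(u)\le\delta_e+\gamma_e$. We then stretch by $\gamma_e$ and replace the result $f(x)$ by $f(x-\delta_e)$. This translation is linear and preserves convexity. It changes only $q$ and the first gap $d_0$, so it takes $O(\log n)$ time.
\end{itemize}
We leave open whether LUR on trees can be solved in $O(n\log n)$ time. Our argument does not extend to graphs with cycles, where fixing one value no longer separates the problem.

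\end{document}
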